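\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\dot H^{\frac12}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Inhomogeneous incompressible Navier-Stokes equations]
{A short proof of global wellposedness for the 3D inhomogeneous
incompressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Craig, Huang and Wang showed that strong solutions of the
three-dimensional inhomogeneous Navier-Stokes equations, with vacuum
allowed, are global and decay when the initial velocity is small in
$\Hh$. We give a short proof, in the whole space and in bounded domains.
It rests on one energy estimate for the difference between the velocity
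and a time-independent approximation of its initial value. No auxiliary
linear evolution, interpolation theory or bootstrap argument is needed.

AMS: 35Q35, 35B65, 76D03
\end{abstract}

\section{Introduction}

A viscous fluid can be incompressible and still have a density that
varies from place to place, as in a stratified ocean or a mixture of
liquids. In the absence of body forces, its density $\rho$, velocity $u$
and pressure $P$ obey
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\mu\Delta u+\nabla P=0,\\
&\dv u=0,
\end{aligned}\right.
\end{equation}
with a constant viscosity $\mu>0$. The fluid fills a region $\Omega$,
which is $\R^3$ or a smooth bounded domain in $\R^3$, and
\begin{equation}\label{initial}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u|_{\partial\Omega}=0,\qquad
u\to0\ \text{ as }|x|\to\infty .
\end{equation}

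For densities bounded away from zero, the theory goes back to Kazhikhov
\cite{Ka} and to Ladyzhenskaya and Solonnikov \cite{LS}. Danchin \cite{D}
carried it over to scale invariant spaces. When $\rho_0$ may vanish,
global weak solutions were obtained by Simon \cite{S} and Lions \cite{Li},
and local strong solutions by Choe and Kim. The notation in the following
statement is explained in section 2.

\begin{theorem}[\cite{CK}; see also \cite{Kim}]\label{local}
Let $0\le\rho_0\in L^{\frac32}\cap H^2$ and $u_0\in V\cap D^{2,2}$, and
suppose that $\mu\Delta u_0-\nabla P_0=\sqrt{\rho_0}\,g_0$ for some
$P_0\in D^{1,2}$ and $g_0\in L^2$. Then \eqref{ns}--\eqref{initial} has a
unique strong solution on a maximal interval $[0,T^*)$, $T^*>0$. For each
$T<T^*$,
\begin{gather*}
\rho\in L^\infty(0,T;L^{\frac32}\cap H^2),\qquad
u\in C([0,T];V\cap D^{2,2})\cap L^2(0,T;D^{3,2}),\\
\partial_tu\in L^2(0,T;V),\qquad
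\sqrt\rho\,\partial_tu\in L^\infty(0,T;L^2).
\end{gather*}
\end{theorem}

Kim \cite{Kim} proved the Serrin criterion for these solutions, in both
kinds of domain. We need only the case
\begin{equation}\label{serrin}
T^*<\infty\quad\Longrightarrow\quad
\int_0^{T^*}\|u(t)\|_{L^6}^4\,dt=\infty .
\end{equation}

The system is invariant under
$(\rho,u,P)(x,t)\mapsto(\rho,\lambda u,\lambda^2P)(\lambda x,\lambda^2t)$,
and so is the norm
\begin{equation}\label{norm}
\|u_0\|_{\Hh}=\Big(\int_{\R^3}|\xi|\,|\widehat{u_0}(\xi)|^2\,d\xi\Big)^{\frac12}.
\end{equation}
When $\Omega$ is bounded, $u_0\in H_0^1$ is extended by zero in
\eqref{norm}. Our subject is the following counterpart of the theorem of
Fujita and Kato \cite{FK}, due to Craig, Huang and Wang \cite{CHW}.

\begin{theorem}\label{main}
Let $(\rho_0,u_0)$ be as in Theorem \ref{local}, and put
$\bar\rho=\|\rho_0\|_{L^\infty}$. There is an $\varepsilon>0$, depending
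only on $\bar\rho$, $\mu$ and $\Omega$, such that
$\|u_0\|_{\Hh}\le\varepsilon$ implies $T^*=\infty$ and
\begin{equation}\label{decay}
\|\nabla u(t)\|_{L^2}\le Mt^{-\frac12}\quad\text{for all }t>0,
\qquad M^2=\frac1\mu\int\rho_0|u_0|^2\,dx .
\end{equation}
\end{theorem}

The proof in \cite{CHW} begins with a bootstrap assumption on
$\|\nabla u\|_{L^4_tL^2_x}$. It then solves the linear system
$\rho(\partial_tw+u\cdot\nabla w)-\mu\Delta w+\nabla\pi=0$, estimates $w$
in $L^2$ and in $\dot H^1$, and closes the bootstrap by real
interpolation. Further weighted estimates give the decay and handle
bounded domains. In $\R^3$, Zhang \cite{Z}, Hao, Shao, Wei and Zhang
\cite{HSWZ}, and Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} work with
the same linear system, solved for each dyadic block of $u_0$. They reach
more general data, namely densities that are merely bounded and, in
\cite{HSWZZ}, velocities small in $\dot B^{1/2}_{2,\infty}$.

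We argue differently. Fix $T<T^*$, and let $v$ be the part of $u_0$ with
frequencies below $T^{-\frac12}$. We do not let $v$ evolve. The energy
estimate for $u-v$ requires no assumption on the size of the solution,
and it gives
\[
\int_0^T\|\nabla u\|_{L^2}^2\,dt\le C\varepsilon^2\sqrt T .
\]
So $\|\nabla u\|_{L^2}^2\le C\varepsilon^2T^{-\frac12}$ at some moment in
$[0,T]$. From such a value, $\|\nabla u\|_{L^2}^2$ needs a time of order
at least $\varepsilon^{-4}T$ to double, so it has not doubled by time $T$.
This excludes blowup, and it gives \eqref{decay} as well.

The ingredients have well known sources. Bounding the growth of
$\|\nabla u\|_{L^2}$ from a good moment selected by the energy is Leray's
argument \cite{Le}, and the differential inequality for it (Lemma
\ref{growth}) is standard for \eqref{ns}; see \cite{CK,Kim,CHW}.
Splitting the data is an idea of Calder\'on \cite{Ca}. For constant
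density, Barker and Seregin \cite{BS} split at a level depending on $T$ to
get an energy bound of order $\sqrt T$ for $u-e^{t\Delta}u_0$; see also
\cite{BSS}. The energy identity for a difference is the one used for
weak-strong uniqueness \cite[Section 2.5]{Li}. What this note contributes
is their combination, with a comparison field that is constant in time and
therefore need not be adapted to the density.

\medskip\noindent
{\it Remarks:} Theorem \ref{local} and \eqref{serrin} are the only results
about \eqref{ns} that we quote. They hold for data of any size and precede
\cite{CHW}, where the local solution is continued by repeating the higher
order estimates of \cite{Kim}.

For bounded $\Omega$, \cite{CHW} describes $\Hh(\Omega)$ as a space of
restrictions without writing down its norm. The argument there requires a
norm that sees the boundary condition, as \eqref{norm} does, and our proof
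covers all the data to which that argument applies. Neither proof applies
to the smaller quotient norm (the infimum over all extensions), and we make
no claim for that norm. Details are in Remark \ref{whichnorm}.

\medskip
Section 2 fixes notation and records two identities. Section 3 contains
the a priori estimates, which hold in both kinds of domain, and the proof
for $\R^3$. Section 4 supplies the field $v$ in a bounded domain.

\section{Notation and basic identities}

Function spaces and integrals are over $\Omega$ unless otherwise
indicated, and the Fourier transform is unitary. We write $D^{k,2}$ for
the functions with $\nabla^ku\in L^2$, and $C^\infty_{0,\sigma}$ for the
divergence free fields in $C_0^\infty$. The closure of $C_0^\infty$ in the
norm $\|\nabla\cdot\|_{L^2}$ is $D_0^{1,2}$, and that of
$C^\infty_{0,\sigma}$ is $V$. For our domains
$V=\{v\in D_0^{1,2}:\dv v=0\}$; see \cite[Chapter III]{G}. The constants
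$C,C_1,C_2,\dots$ are positive and depend only on $\bar\rho$, $\mu$ and
$\Omega$.

We use Sobolev's inequality $\|v\|_{L^6}\le C\|\nabla v\|_{L^2}$ on $V$,
and the classical estimate for the stationary Stokes system
\cite[Chapter IV]{G}: if $v\in V$, $f\in L^2$ and
$\int\nabla v:\nabla\varphi\,dx=\int f\cdot\varphi\,dx$ for all
$\varphi\in C^\infty_{0,\sigma}$, then
\begin{equation}\label{stokes}
\|\nabla v\|_{L^6}+\|\nabla^2v\|_{L^2}\le C\|f\|_{L^2}.
\end{equation}

From now on $(\rho,u,P)$ is the solution in Theorem \ref{local},
$0<T<T^*$, and
\[
\dot u=\partial_tu+u\cdot\nabla u,\qquad y(t)=\|\nabla u(t)\|_{L^2}^2 .
\]
Since $u\in H^1(0,T;V)$, the function $y$ is absolutely continuous on
$[0,T]$.

\begin{lemma}\label{identities}
We have $0\le\rho\le\bar\rho$. For almost every $t$,
\begin{equation}\label{weak}
\int\rho\dot u\cdot\varphi\,dx+\mu\int\nabla u:\nabla\varphi\,dx=0
\qquad\text{for all }\varphi\in V.
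\end{equation}
If $w\in H^1(0,T;V)$, then $\int\rho|w|^2dx$ is absolutely continuous and
\begin{equation}\label{transport}
\frac12\frac d{dt}\int\rho|w|^2\,dx
=\int\rho\,(\partial_tw+u\cdot\nabla w)\cdot w\,dx .
\end{equation}
\end{lemma}

\begin{proof}
As $\nabla u\in L^2(0,T;H^2)\subset L^1(0,T;L^\infty)$, the density is
constant along the flow of $u$, which gives its bounds. For
$\varphi\in C^\infty_{0,\sigma}$, \eqref{weak} is the momentum equation. It
extends to $V$ because $\rho\in L^{\frac32}$ and $\dot u\in L^6$, so that
$\rho\dot u\in L^{\frac65}$. If $w$ is smooth and compactly supported in
$x$, then \eqref{transport} is the mass equation tested with
$\frac12|w|^2$. Its time-integrated form extends to $H^1(0,T;V)$ by
density, since $V\subset L^6$, $\rho\in L^\infty(0,T;L^{\frac32})$ and
$\rho u\in L^\infty(0,T;L^3)$.
\end{proof}

Taking $\varphi=w=u$ gives the usual energy bound
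\begin{equation}\label{energy}
\int_0^Ty\,dt\le\frac1{2\mu}\int\rho_0|u_0|^2\,dx=\frac{M^2}2 .
\end{equation}

\section{Proof of Theorem \ref{main} for $\Omega=\R^3$}

\subsection{A priori estimates}
In this subsection $\Omega$ may be $\R^3$ or bounded. The goal is the
following statement about a single time $T<T^*$.

\begin{theorem}\label{key}
There is a $\delta\in(0,1]$, depending only on $\bar\rho$, $\mu$ and
$\Omega$, with the following property. If $0\le\kappa\le\delta$ and some
$v\in V$ satisfies
\begin{equation}\label{split}
\|u_0-v\|_{L^2}^2+T\|\nabla v\|_{L^2}^2\le\kappa^2\sqrt T,
\end{equation}
then
\begin{equation}\label{keybound}
y(T)\le\frac2T\int_0^Ty\,dt\le\frac{C\kappa^2}{\sqrt T}.
\end{equation}
\end{theorem}

It follows from two lemmas, neither of which assumes any smallness.

\begin{lemma}\label{growth}
Almost everywhere on $(0,T)$ we have $y'\le C_1y^3$.
\end{lemma}

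\begin{proof}
By \eqref{weak} and \eqref{stokes},
$\|\nabla u\|_{L^6}\le C\|\sqrt\rho\,\dot u\|_{L^2}$. Take
$\varphi=\partial_tu=\dot u-u\cdot\nabla u$ in \eqref{weak}. The
inequalities of H\"older, Sobolev and Young give
\begin{align*}
\|\sqrt\rho\,\dot u\|_{L^2}^2+\frac\mu2y'
&=\int\rho\dot u\cdot(u\cdot\nabla u)\,dx
\le C\|\sqrt\rho\,\dot u\|_{L^2}\|u\|_{L^6}
 \|\nabla u\|_{L^2}^{\frac12}\|\nabla u\|_{L^6}^{\frac12}\\
&\le C\|\sqrt\rho\,\dot u\|_{L^2}^{\frac32}\,y^{\frac34}
\le\|\sqrt\rho\,\dot u\|_{L^2}^2+Cy^3 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{relative}
For every $v\in V$ with $u_0-v\in L^2$,
\begin{equation}\label{rel}
\frac\mu2\int_0^Ty\,dt\le
\Big(\bar\rho\,\|u_0-v\|_{L^2}^2+\mu T\|\nabla v\|_{L^2}^2\Big)
\exp\big(C_2T\|\nabla v\|_{L^2}^4\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $w=u-v$. Since $v$ does not depend on time,
$\partial_tw+u\cdot\nabla w=\dot u-u\cdot\nabla v$. Insert this in
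\eqref{transport}, use \eqref{weak} with $\varphi=w$, and note that
$2\nabla u:\nabla w=|\nabla u|^2+|\nabla w|^2-|\nabla v|^2$. The result is
\[
\frac d{dt}\|\sqrt\rho\,w\|_{L^2}^2+\mu y+\mu\|\nabla w\|_{L^2}^2
=\mu\|\nabla v\|_{L^2}^2-2\int\rho\,(u\cdot\nabla v)\cdot w\,dx .
\]
In absolute value the last term is at most
\begin{align*}
2\|u\|_{L^6}\|\nabla v\|_{L^2}\|\rho w\|_{L^3}
&\le C\,y^{\frac12}\,\|\nabla w\|_{L^2}^{\frac12}\,
 \|\nabla v\|_{L^2}\|\sqrt\rho\,w\|_{L^2}^{\frac12}\\
&\le\frac\mu2y+\mu\|\nabla w\|_{L^2}^2
 +C_2\|\nabla v\|_{L^2}^4\|\sqrt\rho\,w\|_{L^2}^2 .
\end{align*}
Here we used
$\|\rho w\|_{L^3}^2\le\|\rho w\|_{L^2}\|\rho w\|_{L^6}$, Sobolev's
inequality, and Young's inequality with exponents $2,4,4$. Hence
\[
\frac d{dt}\|\sqrt\rho\,w\|_{L^2}^2+\frac\mu2y
\le\mu\|\nabla v\|_{L^2}^2
+C_2\|\nabla v\|_{L^2}^4\|\sqrt\rho\,w\|_{L^2}^2 .
\]
The coefficients are constant in time, and Gronwall's inequality gives
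\eqref{rel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By \eqref{split}, $T\|\nabla v\|_{L^2}^4\le\kappa^4\le1$, so Lemma
\ref{relative} yields
\[
\frac1T\int_0^Ty\,dt\le\frac{C_3\kappa^2}{\sqrt T},\qquad
C_3=\frac2\mu\,e^{C_2}\max\{\bar\rho,\mu\}.
\]
Fix $\delta\in(0,1]$ with $4C_1C_3^2\delta^4\le1$. Let $m=y(s)$ be the
minimum of $y$ on $[0,T]$. It is at most the mean of $y$, and so
$2C_1Tm^2\le\frac12$. By Lemma \ref{growth}, on $[s,T]$ the function $y$
stays below the solution of $Y'=C_1Y^3$, $Y(s)=m$. Therefore
\[
y(T)\le\frac m{\sqrt{1-2C_1(T-s)m^2}}\le2m\le\frac2T\int_0^Ty\,dt .
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{conclusion}
Let $\Omega=\R^3$ and $\varepsilon=\delta$. Given $T\in(0,T^*)$, define
$v\in V$ by $\widehat v=\mathbf 1_{\{T|\xi|^2\le1\}}\widehat{u_0}$. Since
$\min\{1,a^2\}\le a$ for $a\ge0$,
\[
\|u_0-v\|_{L^2}^2+T\|\nabla v\|_{L^2}^2
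=\int_{\R^3}\min\{1,T|\xi|^2\}\,|\widehat{u_0}|^2\,d\xi
\le\sqrt T\,\|u_0\|_{\Hh}^2 .
\]
Thus \eqref{split} holds with $\kappa=\|u_0\|_{\Hh}\le\delta$, and
\eqref{keybound} holds for every $T<T^*$.

If $T^*$ were finite, $y$ would be bounded on $[0,T^*/2]$ by continuity
and on $[T^*/2,T^*)$ by \eqref{keybound}. As $\|u\|_{L^6}^4\le Cy^2$, this
contradicts \eqref{serrin}. So $T^*=\infty$. Finally, the first inequality
in \eqref{keybound} and \eqref{energy} give $y(T)\le M^2/T$ for all $T>0$,
which is \eqref{decay}.\qed

\section{Proof of Theorem \ref{main} for a bounded domain}

Now let $\Omega$ be smooth and bounded. Only the choice of $v$ changes:
the Stokes resolvent takes the place of the Fourier cutoff.

\begin{lemma}\label{resolvent}
For every $T>0$ there is a $v\in V$ satisfying \eqref{split} with
$\kappa=C_4\|u_0\|_{\Hh}$.
\end{lemma}

\begin{proof}
By the Riesz representation theorem there is a $v\in V$ with
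\begin{equation}\label{res}
T\int\nabla v:\nabla\varphi\,dx=\int(u_0-v)\cdot\varphi\,dx
\qquad\text{for all }\varphi\in V .
\end{equation}
Let $K^2=\|u_0-v\|_{L^2}^2+T\|\nabla v\|_{L^2}^2$, $K\ge0$. The choice
$\varphi=u_0-v$ shows that $K^2=T\int\nabla v:\nabla u_0\,dx$. Also
$\|\nabla v\|_{L^2}\le KT^{-\frac12}$, while \eqref{res} and
\eqref{stokes} give $\|\nabla v\|_{H^1}\le CKT^{-1}$.

Extend $\nabla v$ to a function $F$ on $\R^3$, using an extension operator
that is bounded on both $L^2$ and $H^1$. By the Cauchy-Schwarz inequality
in $\xi$,
\[
\|F\|_{\Hh}^2\le\|F\|_{L^2(\R^3)}\|\nabla F\|_{L^2(\R^3)}
\le CK^2T^{-\frac32}.
\]
The zero extension of $u_0$ lies in $H^1(\R^3)$, and its gradient vanishes
outside $\Omega$. So Plancherel's theorem gives
\[
K^2=T\int_{\R^3}F:\nabla u_0\,dx
\le T\|F\|_{\Hh}\|u_0\|_{\Hh}
\le C_4KT^{\frac14}\|u_0\|_{\Hh}.
\]
Thus $K\le C_4T^{\frac14}\|u_0\|_{\Hh}$, as claimed.
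\end{proof}

Take $\varepsilon=\delta/C_4$. Then \eqref{keybound} holds for every
$T<T^*$, and the last paragraph of subsection \ref{conclusion} applies
without change. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}\label{whichnorm}
All that we used about the size of $u_0$ is that
\[
\sup_{r>0}r^{-\frac12}\mathcal K(r,u_0),\qquad
\mathcal K(r,u_0)=\inf_{v\in V}
\big(\|u_0-v\|_{L^2}+r\|\nabla v\|_{L^2}\big),
\]
is small. This is the norm of the interpolation space
$[L^2_\sigma,V]_{\frac12,\infty}$, where $L^2_\sigma$ is the closure of
$C^\infty_{0,\sigma}$ in $L^2$. The linear estimates interpolated in
\cite{CHW} are for data in $V$, so they require smallness in
$[L^2_\sigma,V]_{\frac12,4}$, whose norm is
$\big(\int_0^\infty r^{-3}\mathcal K(r,u_0)^4\,dr\big)^{1/4}$. Up to a
constant, that is a stronger requirement than ours.

The quotient norm of $\Hh(\R^3)|_\Omega$ does not control the latter norm.
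To see this, let $\Omega$ be the unit ball, let $\theta\in C_0^\infty(\R^3)$
equal $1$ on $\Omega$, and put
\[
a_n(x)=\min\big\{1,\,n\big|1-|x|\big|\big\}\,\theta(x)\,e_3\times x .
\]
Then $a_n|_\Omega\in V$. The field $b_n=a_n-\theta\,e_3\times x$ satisfies
$\|b_n\|_{L^2(\R^3)}\|\nabla b_n\|_{L^2(\R^3)}\le C$, so the quotient norms
of $a_n|_\Omega$ are bounded. On the other hand, Poincar\'e's inequality in
the shell $1-r<|x|<1$ gives $\mathcal K(r,a_n|_\Omega)\ge c\sqrt r$ for
$2/n\le r\le1/2$, with an absolute constant $c>0$. The norms in
$[L^2_\sigma,V]_{\frac12,4}$ are therefore unbounded. This is why we read
the hypothesis of \cite{CHW} in the sense of \eqref{norm}.
\end{remark}

\end{document}
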